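\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sm}{^{\mathrm{sm}}}
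\newcommand{\ns}{^{\mathrm{ns}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{On the Second-Order Uniform Convergence of Nonsmooth Risks:\\ Escaping Population Saddles with a Linear Number of Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniform laws for subdifferentials show that, with about $d$ samples in dimension $d$, stationary points of a nonsmooth empirical risk are nearly stationary for the population risk. They cannot tell a population minimizer from a population saddle, and near a saddle the empirical risk may have local minimizers of its own. We prove that these do not trap noisy local search. The key is a second-order uniform law for nonsmooth losses of a bounded number of linear predictors: the distributional Hessian of the empirical risk is close to that of the population risk, uniformly over all test densities with controlled Fisher information, once the sample size is a large constant multiple of $d$. As a consequence, the stochastic subgradient method with Gaussian perturbations, started anywhere and run on one fixed sample for polynomially many steps, spends almost all of its time at approximate second-order stationary points of the population risk. No convexity, regularity, or smoothness of the population risk is assumed. Earlier general methods need a sample size at least quadratic in $d$. For robust phase retrieval, the method reaches the signal from every starting point with $O(d)$ measurements, in the presence of outliers.
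\end{abstract}

\section{Introduction}

A central task in nonsmooth, nonconvex stochastic optimization is to decide when local search on an empirical risk behaves as it would on the population risk. At first order the answer is now known in many cases. For convex-composite losses, Ruan~\cite{Ruan} proved that the empirical subdifferentials converge uniformly at the rate $\sqrt{d/m}$, up to logarithms, where $d$ is the dimension and $m$ the sample size. Empirical stationary points are therefore nearly stationary for the population risk. But the population risks of interest have saddles, and one wants the algorithm to end near a minimizer. For smooth losses this follows from uniform convergence of Hessians~\cite{MBM}. For nonsmooth losses the empirical Hessian is a measure with a singular part on the kinks, and a benign population landscape need not give a benign empirical one~\cite{WDJ}.

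This paper supplies a second-order theory. Its first part is a deterministic principle (Theorem~\ref{thm:transfer}). Suppose that a probability law is nearly in equilibrium for noisy gradient dynamics on a Lipschitz function. Then it is a mixture of localized densities, almost all of which satisfy the first- and second-order optimality conditions on average. These densities also have controlled Fisher information. To transfer optimality from one function to another, it is thus enough to compare their gradients and Hessians against such densities.

The second part makes this comparison for losses $\ell(Ax;b)$, where $A$ is a random matrix with a bounded number of rows. The class includes robust phase retrieval, and ReLU networks of bounded width with a trainable first layer. We prove a uniform law for averaged Hessians that needs only $m\ge Cd$, with no logarithmic factor (Theorem~\ref{thm:uniform}).

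Together these give the main result, Theorem~\ref{thm:main}. Let $G_i(x)$ be a subgradient of the $i$th regularized loss, and consider the perturbed stochastic subgradient method
\begin{equation}\label{eq:alg}
x_{n+1}=x_n-h\,G_{i_n}(x_n)+\sqrt{2h\tau/d}\;Z_n ,
\end{equation}
with independent uniform indices $i_n\in\{1,\dots,m\}$ and independent standard Gaussian vectors $Z_n$. It is also known as stochastic gradient Langevin dynamics~\cite{WT}. For each accuracy $\eps$ there is a temperature $\tau$, independent of $d$, with the following property. If $d$ and $m/d$ exceed a polynomial in $1/\eps$, then from every starting point, all but a small fraction of polynomially many iterates are $\eps$-second-order stationary for the \emph{population} risk. When the jumps of the subgradient are bounded, curvature is controlled in all directions, and a constant fraction of the labels may be adversarial. When the jumps only have bounded moments, curvature is controlled on any fixed subspace of bounded dimension, such as the span of a signal.

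For the $\ell_1$ phase retrieval objective studied in~\cite{DR,DDP,Ruan}, it follows that \eqref{eq:alg} reaches any fixed neighborhood of the signal from every starting point, with $O(d)$ measurements and any fraction of independent outliers below one half (Corollary~\ref{cor:intensity}).

\subsection{Related Work and Contributions}

Uniform laws for subdifferentials go back to Shapiro and Xu~\cite{SX}. Rates were obtained in the graphical sense by Davis and Drusvyatskiy~\cite{DD} and in the Hausdorff sense by Ruan~\cite{Ruan}. Tian and Royset showed that such laws fail in general~\cite{TR1} and hold for definable losses~\cite{TR2}. All of these are first-order statements. Mei, Bai and Montanari~\cite{MBM} transfer second-order information with about $d\log d$ samples, for losses with Lipschitz Hessians. Wang, D\'iaz and Jiang~\cite{WDJ} show that the transfer of benign landscapes fails for nonsmooth losses. Results on the avoidance of nonsmooth saddles~\cite{DDJ,BHS} concern the function being minimized. Applied to the empirical risk, they do not exclude its spurious local minimizers.

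The closest results are those of Zhang, Liang and Charikar~\cite{ZLC} and of Jin, Liu, Ge and Jordan~\cite{JLGJ}. Both find approximate local minimizers of a smooth population risk from a nonsmooth approximation to it. The first paper analyzes Langevin dynamics and needs a uniform error that is inverse polynomial in $d$. The second uses Gaussian smoothing and needs an error of order $1/d$ in function values, or $1/\sqrt d$ in gradients. It also proves that its tolerance for function values is nearly optimal among methods making polynomially many queries. With the statistical error $\sqrt{d/m}$, these results ask for $m\gtrsim d^2$ at best. For our class of losses we reduce this to $m\gtrsim d$ and drop the smoothness of the population risk. Remark~\ref{rem:first} shows that our equilibrium bound does not follow from a first-order uniform law.

In phase retrieval, $O(d)$ measurements suffice after a spectral initialization~\cite{DR,DDP}. Without one, there are guarantees for gradient descent on the smooth quartic loss with $d\,\mathrm{polylog}(d)$ measurements~\cite{CCFM}, for nonsmooth losses with fresh or resampled data~\cite{TV,LPXH}, and for approximate message passing~\cite{CSX}. Zheng and Xue~\cite{ZX} smooth the $\ell_1$ objective and obtain a benign landscape in the noiseless case. For the $\ell_1$ objective itself, Cai, Lai and Li~\cite{CLL} prove that the subgradient method converges to some critical point. Our corollaries concern the unsmoothed objectives, a single sample of linear size, and starting points that may depend on the data.

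We borrow several ideas. Relative Fisher information was proposed as a measure of stationarity for non-log-concave sampling in~\cite{BCESZ}. Reading off recovery guarantees from laws that are only locally in equilibrium is the theme of Liu et al.~\cite{LMRRW}. Our localization is the Gaussian step of the proximal sampler~\cite{LST}. The splitting of a loss into smooth and nonsmooth parts follows~\cite{Ruan}, and the use of Girsanov's theorem for discretization follows~\cite{Dal}. The new steps are the uniform law for averaged Hessians and the observation that near-equilibrium laws have the regularity that this law requires.

\subsection{Roadmap and Paper Organization}

Section~\ref{sec:notation} fixes definitions. Section~\ref{sec:general} proves the deterministic principle and introduces the statistical model. Section~\ref{sec:rates} states the uniform law, and Section~\ref{sec:algorithm} derives the main theorem. Section~\ref{sec:applications} treats phase retrieval. Two longer proofs are in the appendices.

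\section{Notation and Basic Definitions}\label{sec:notation}

We write $\norm{\cdot}$ for Euclidean and operator norms, and $\B(x;r)$ for open balls. For a locally Lipschitz $g$, the symbol $\nabla g$ denotes its almost everywhere defined gradient. The letter $Z$ denotes a standard Gaussian vector independent of everything else. All assumptions involve one constant $K\ge2$, and they remain true when $K$ is increased. Unless stated otherwise, $C$ denotes a constant that depends only on $K$ and may change from line to line.

\subsection{Densities and Fisher Information}

A probability density $\nu$ on $\R^d$ is \emph{regular} if it lies in the Sobolev space $W^{1,1}$, has a finite second moment, and has score $s_\nu=\nabla\nu/\nu$ in $L^2(\nu)$. Its Fisher information matrix is $I(\nu)=\E_\nu[s_\nu s_\nu^T]$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\E_\nu[g\,s_\nu]=-\E_\nu[\nabla g]\qquad\text{for every Lipschitz }g\colon\R^d\to\R .
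\end{equation}
The Fisher information of $\mu$ relative to the Gibbs measure $e^{-\beta g}$ is
\[
\D_\beta(\mu;g)=\E_\mu\norm{s_\mu+\beta\nabla g}^2 .
\]
It can be small when $\mu$ is far from the Gibbs measure, for example when $\mu$ is confined to one deep well of $g$.

\subsection{Averaged Derivatives and Second-Order Stationarity}

For a locally Lipschitz $g$ and a probability density $\nu\in W^{1,1}$, put
\[
\nabla_\nu g=\int\nabla g(x)\,\nu(x)\,dx,\qquad \nabla^2_\nu g=-\int\nabla g(x)\,\nabla\nu(x)^T\,dx .
\]
These integrals converge if $\nu$ has compact support. They also converge if $\nu$ is regular and $\nabla g$ grows at most linearly. The matrix $\nabla_\nu^2g$ is the distributional Hessian of $g$ tested against $\nu$. It is symmetric, and it equals $\E_\nu[\nabla^2g]$ when $\nabla g$ is Lipschitz.

\begin{definition}\label{def:stationary}
Let $V\subseteq\R^d$ be a subspace. The set $\St_\eps(g;V)$ of \emph{$\eps$-second-order stationary points} consists of those $x$ for which some probability density $\nu\in W^{1,1}$, compactly supported in $\B(x;\eps)$, satisfies
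\[
\norm{\nabla_\nu g}\le\eps\qquad\text{and}\qquad v^T(\nabla^2_\nu g)\,v\ge-\eps\quad\text{for all unit }v\in V .
\]
\end{definition}

This set is open. The first condition implies approximate stationarity in the sense of Goldstein~\cite{Gol}. If $\nabla g$ and $\nabla^2g$ are $L$-Lipschitz on $\B(x;\eps)$, then $x\in\St_\eps(g;\R^d)$ implies the classical conditions $\norm{\nabla g(x)}\le(1+L)\eps$ and $\nabla^2g(x)\succeq-(1+L)\eps\,\Id$.

\section{General Theory}\label{sec:general}

\subsection{Second-Order Stationarity via Averaged Hessians}

In the next theorem, $g_1$ plays the role of the empirical risk and $g_2$ that of the population risk. Given $\eps\in(0,1)$, we set throughout
\begin{equation}\label{eq:temperature}
\tau=10^{-4}\eps^3,\qquad \beta=d/\tau .
\end{equation}

\begin{theorem}\label{thm:transfer}
There is $C_0=C_0(K)$ with the following property. Let $d\ge C_0/\eps$, let $V\subseteq\R^d$ be a subspace, and let $g_1,g_2$ be locally Lipschitz functions on $\R^d$ such that, almost everywhere,
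\[
\norm{\nabla g_j(x)}\le K(1+\norm x)\quad(j=1,2),\qquad \ip{\nabla g_1(x),x}\ge\norm x^2/K-K .
\]
Suppose that every regular density $\nu$ with
\begin{equation}\label{eq:balanced}
\E_\nu\norm x^2\le C_0,\qquad \tr I(\nu)\le C_0\beta^2,\qquad I(\nu)\preceq2\beta\Big(\nabla^2_\nu g_1+\frac\eps8\Id\Big)
\end{equation}
satisfies
\begin{equation}\label{eq:close}
\norm{\nabla_\nu(g_1-g_2)}\le\frac\eps8,\qquad |v^T\nabla^2_\nu(g_1-g_2)\,v|\le\frac\eps8\quad\text{for all unit }v\in V .
\end{equation}
Then every regular density $\mu$ satisfies
\[
\mu\big(\St_\eps(g_2;V)\cap\B(0;C_0)\big)\ge1-\D_\beta(\mu;g_1)-2e^{-d/2}.
\]
\end{theorem}

\begin{proof}
\emph{Localization.} Let $\rho=\eps/3$, $\sigma^2=\rho^2/(16d)$ and $r=s_\mu+\beta\nabla g_1$. Draw $X\sim\mu$ and put $Y=X+\sigma Z$. Given $Y=y$, the vector $X$ has the regular density $\nu_y(x)\propto\mu(x)\exp(-\norm{x-y}^2/(2\sigma^2))$, whose score is
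\begin{equation}\label{eq:score}
s=-\beta\nabla g_1+t,\qquad t(x)=r(x)-(x-y)/\sigma^2 .
\end{equation}
Call $y$ \emph{good} if
\[
\E_{\nu_y}\norm r^2\le1\qquad\text{and}\qquad\E_{\nu_y}\exp\big(\norm{x-y}^2/(4\sigma^2)\big)\le e^d .
\]
We have $\E e^{\norm Z^2/4}=2^{d/2}$. By Markov's inequality, with probability at least $1-\D_\beta(\mu;g_1)-2e^{-d/2}$ the point $Y$ is good and $\norm{X-Y}<\rho$. It therefore suffices to show that $\B(y;\rho)\subseteq\St_\eps(g_2;V)\cap\B(0;C_0)$ for every good $y$.

Fix a good $y$, and write $\nu=\nu_y$ and $\E=\E_\nu$. Jensen's and Markov's inequalities give
\begin{equation}\label{eq:local}
\E\norm{x-y}^2\le\rho^2/4,\qquad\nu(\norm{x-y}\ge\rho)\le e^{-3d}.
\end{equation}
In particular $(\E\norm t^2)^{1/2}\le1+8d/\rho\le\beta\eps/8$.

\emph{Optimality for $g_1$.} By \eqref{eq:ibp}, $\E s=0$ and $\E[s\,x^T]=-\Id$. The first identity and \eqref{eq:score} give $\norm{\nabla_\nu g_1}\le\eps/8$. The trace of the second gives
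\[
\E\norm x^2/K-K\le\E\ip{\nabla g_1,x}=\frac{d+\E\ip{t,x}}\beta\le1+(\E\norm x^2)^{1/2}.
\]
Hence $\E\norm x^2\le C$. It follows from \eqref{eq:local} that $\norm y\le C$, and from \eqref{eq:score} that $\tr I(\nu)\le C\beta^2$.

Next let $v\in\R^d$ be any unit vector. Substituting \eqref{eq:score} for one factor in $\E\ip{s,v}^2$ yields
\[
v^TI(\nu)v=\beta\,v^T(\nabla^2_\nu g_1)v+\sigma^{-2}+\E[\ip{r,v}\ip{s,v}].
\]
The last term is at most $\frac12+\frac12v^TI(\nu)v$, and $\sigma^{-2}+\frac12\le17d/\rho^2\le\beta\eps/8$. This proves the third condition in \eqref{eq:balanced}. Since $I(\nu)\succeq0$, it also proves $\nabla^2_\nu g_1\succeq-(\eps/8)\Id$.

\emph{Transfer to $g_2$.} For $C_0$ large, $\nu$ satisfies \eqref{eq:balanced}. By \eqref{eq:close},
\[
\norm{\nabla_\nu g_2}\le\eps/4,\qquad v^T(\nabla^2_\nu g_2)v\ge-\eps/4\quad\text{for all unit }v\in V .
\]
Let $\chi\colon\R^d\to[0,1]$ be $(1/\rho)$-Lipschitz, equal to $1$ on $\B(y;\rho)$, and equal to $0$ outside $\B(y;2\rho)$. Put $c=\E\chi\ge1/2$ and $\nu'=\chi\nu/c$. We have $\norm{x-y}^2\le8\sigma^2\exp(\norm{x-y}^2/(8\sigma^2))$, so the Cauchy--Schwarz inequality and \eqref{eq:local} give $\E[(1+\norm x^2)\one\{\norm{x-y}\ge\rho\}]\le Ce^{-d}$. Therefore
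\begin{align*}
\norm{c\nabla_{\nu'}g_2-\nabla_\nu g_2}+\norm{c\nabla^2_{\nu'}g_2-\nabla^2_\nu g_2}
&\le\E\big[\norm{\nabla g_2}\,(1+\norm s+1/\rho)\,\one\{\norm{x-y}\ge\rho\}\big]\\
&\le C\beta e^{-d/2}.
\end{align*}
This is at most $\eps/4$ when $d\ge C_0/\eps$ and $C_0$ is large. So $\nu'$ satisfies both inequalities of Definition~\ref{def:stationary}. Its support is a compact subset of $\B(x;\eps)$ for every $x\in\B(y;\rho)$.
\end{proof}

\begin{remark}[A first-order uniform law is not enough]\label{rem:first}
Write $x=(t,u)\in\R\times\R^{d-1}$, and let $g_2(x)=q(t)+\norm u^2/2$, where $q$ is smooth, equals $-t^2/2$ on $[-1,1]$, and equals $t^2$ for large $|t|$. Add the mean-zero loss $(\min\{|t|,1\}-1)\ip{a,u}$, with $a$ standard Gaussian. The empirical risk is $g_1=g_2+(\min\{|t|,1\}-1)\ip{\bar a,u}$, where $\bar a$ is the sample mean and $\lambda=\norm{\bar a}^2\approx d/m$. Its subdifferentials converge uniformly on bounded sets at the rate $\sqrt{d/m}$.

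Suppose $\lambda\le1$. Under $e^{-\beta g_1}$, the marginal of $t$ on $[-1,1]$ is proportional to $\exp(-\beta(\lambda|t|-(1+\lambda)t^2/2))$. Let $\mu\propto\chi(t)^2e^{-\beta g_1}$, where $\chi$ falls linearly from $1$ to $0$ as $|t|$ goes from $\lambda/4$ to $\lambda/2$. Comparing this range with $|t|\le\lambda/16$ gives $\D_\beta(\mu;g_1)\le C\lambda^{-2}e^{-\beta\lambda^2/16}$. For fixed $m/d$ this is exponentially small in $d$. Yet $\mu$ gives no mass to $\St_\eps(g_2;\R^d)$ when $\eps<1/2$.
\end{remark}

\subsection{A Class of Nonsmooth Stochastic Minimization Problems}

A data point is $\xi=(A,b)$, where $A\in\R^{k\times d}$, $k\le K$, and the label $b$ lies in an arbitrary measurable space. The loss is $f(x;\xi)=\ell(Ax;b)$. Subtracting a function of $b$, we may take $\ell(0;b)=0$. We draw $m$ independent copies $(A_i,b_i)$, and write $P$ for the expectation over $\xi$ and $P_m$ for the sample average. The population and empirical risks are
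\[
\phi(x)=Pf(x;\xi)+R(x),\qquad\phi_S(x)=P_mf(x;\xi)+R(x).
\]
The regularizer $R$ has a $K$-Lipschitz gradient and satisfies $\norm{\nabla R(0)}\le K$. It may be zero.

\begin{assumption}\label{ass:loss}
The function $\ell$ is measurable, and locally Lipschitz in its first argument. There are measurable maps $\psi=\psi\sm+\psi\ns$ and a weight $w=w(b)\ge1$, with $Pw^{16}\le K^{16}$, such that for every $b$:
\begin{itemize}
\item $\psi(z;b)=\nabla\ell(z;b)$ for almost every $z\in\R^k$;
\item $\psi\sm(\cdot;b)$ is $K$-Lipschitz and vanishes at $0$;
\item $\norm{\psi\ns(\cdot;b)}\le w$, and $\int_{\B(z_0;1)}\norm{\psi\ns(z+u;b)-\psi\ns(z;b)}\,dz\le w\norm u$ for all $z_0$ and all $\norm u\le1$.
\end{itemize}
\end{assumption}

The integral condition holds if $\psi\ns$ has total variation at most $w$ on every ball of radius $2$. Kinks may be convex or concave, and $\psi$ may be any measurable selection of the Clarke subdifferential.

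\begin{assumption}\label{ass:design}
For every unit vector $v$, $P\exp(\norm{Av}^2/K)\le2$. The matrix $A$ has rank $k$ almost surely, and $AA^T\succeq(d/K)\Id$ with probability at least $1-Ke^{-d/K}$.
\end{assumption}

\begin{assumption}\label{ass:setting}
One of the following holds.
\begin{itemize}
\item[(I)] \emph{Bounded jumps.} We have $w(b)\le K$ for every $b$, and $V=\R^d$. In this case an adversary who sees the sample may replace up to $\kappa m$ of the labels, where $\kappa$ is the parameter in the theorems below. Then $P_m$ and $\phi_S$ refer to the altered sample.
\item[(II)] \emph{Unbounded jumps.} The subspace $V$ is fixed in advance, and $\dim V\le K$.
\end{itemize}
\end{assumption}

In the examples, $a$ is a standard Gaussian vector or a vector of independent random signs.

\begin{example}[Robust Phase Retrieval]\label{ex:intensity}
Take $A=a^T$ and the loss $|z^2-b|$. Then $\psi\sm=2z$, $\psi\ns=-4z\one\{z^2<b\}$, and $w$ is a multiple of $1+\sqrt{|b|}$. If $b$ has a bounded eighth moment, this is case (II).
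\end{example}

\begin{example}[Robust Amplitude Loss]\label{ex:amplitude}
Take $A=a^T$ and the loss $\big||z|-b\big|$. Its derivative is bounded by $1$ and has at most three jumps. This is case (I).
\end{example}

\begin{example}[ReLU Networks]
Let $x$ be a matrix $W$ with $k$ columns, and let $Ax=W^Ta$, so that $AA^T=\norm a^2\Id$. Let $\mathsf N\colon\R^k\to\R$ be a fixed ReLU network. The absolute loss and the quantile loss of $\mathsf N(z)-b$ are piecewise affine, with a bounded number of polyhedral pieces and bounded slopes. So is the hinge loss with $b=\pm1$. These are in case (I), and no relation between $a$ and $b$ is needed.
\end{example}

The subgradients used in \eqref{eq:alg} are $G_i(x)=A_i^T\psi(A_ix;b_i)+\nabla R(x)$. Their average $G$ equals $\nabla\phi_S$ almost everywhere. To keep the iterates bounded we use the confinement condition
\begin{equation}\label{eq:confine}
\ip{G(x),x}\ge\norm x^2/K-K\qquad\text{for all }x\in\R^d .
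\end{equation}
On the event of Theorem~\ref{thm:uniform}, and after enlarging $K$, it holds whenever $R$ is a large enough multiple of $(\norm x-2)_+^2$. In Example~\ref{ex:intensity} it holds with $R=0$.

\section{Explicit Uniform Convergence Rates}\label{sec:rates}

\subsection{The Contribution of One Sample}

A density with Fisher information of order $d$ is spread over a distance of order $d^{-1/2}$ in each direction. The rows of $A$ have length of order $\sqrt d$, so $Ax$ is spread over a distance of order one. Each sample therefore sees its kinks smoothed at a scale that does not depend on $d$. We now make this precise.

Fix a smooth probability density supported in the unit ball of $\R^k$. For $\gamma\in(0,1]$, a subscript $\gamma$ denotes convolution in $z$ with this density, rescaled to the ball of radius $\gamma$. Put $f_\gamma(x;\xi)=\ell_\gamma(Ax;b)$. Then $\psi_\gamma=\nabla\ell_\gamma$, and
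\begin{equation}\label{eq:mollified}
\norm{\nabla\psi_\gamma}\le Cw/\gamma,\qquad\nabla\psi_\gamma\text{ is }(Cw/\gamma^2)\text{-Lipschitz}.
\end{equation}
By Assumption~\ref{ass:loss}, the function $q_\gamma=\norm{\psi-\psi_\gamma}^2$ is at most $Cw^2$, and its integral over any unit cube is at most $Cw^2\gamma$. Summing over unit cubes gives
\begin{equation}\label{eq:gaussian}
\E\,q_\gamma(z+\omega Z)\le Cw^2\gamma\,\omega^{-k}\qquad\text{for all }z\in\R^k,\ \omega\in(0,1].
\end{equation}

\begin{lemma}\label{lem:one}
Let Assumption~\ref{ass:loss} hold. Fix $\xi=(A,b)$ with $AA^T\succeq(d/K)\Id$, and write $f=f(\cdot;\xi)$. Let $\nu$ be regular, and put $I_A=\E_\nu\norm{(AA^T)^{-1}As_\nu}^2$ and $\theta=1/(2k+2)$. Then
\begin{equation}\label{eq:IA}
I_A\le(K/d)^2\,\E_\nu\norm{As_\nu}^2,\qquad I_A\le K^2\norm{I(\nu)}/d .
\end{equation}
Moreover, for every $v\in\R^d$,
\begin{align}
|v^T(\nabla^2_\nu f)v|&\le\big(K+w\sqrt{I_A}\big)\norm{Av}^2,\label{eq:size}\\
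|\ip{v,\nabla_\nu(f-f_\gamma)}|&\le C\gamma^\theta\,w\norm{Av}\,(1+I_A)^{1/4},\label{eq:err1}\\
|v^T\nabla^2_\nu(f-f_\gamma)v|&\le C\gamma^\theta\,w\norm{Av}^2\,(1+I_A)^{3/4}.\label{eq:err2}
\end{align}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:IA} is immediate. The second follows from $I_A\le\norm{I(\nu)}\tr\big((AA^T)^{-1}\big)$.

Let $p$ be the density of $z=Ax$ under $\nu$. For a test function $\varphi$ on $\R^k$ and any $v\in\R^d$, \eqref{eq:ibp} gives $\E_\nu[\varphi(Ax)\ip{s_\nu,v}]=-\E_p\ip{\nabla\varphi,Av}$. Taking for $v$ the columns of $A^T(AA^T)^{-1}$ shows that $p$ is regular, with score $s_p(z)=\E_\nu[(AA^T)^{-1}As_\nu\mid Ax=z]$. Hence $\E_p\norm{s_p}^2\le I_A$. For general $v$ the same identity then gives $\E_\nu[\ip{s_\nu,v}\mid Ax]=\ip{s_p(Ax),Av}$. Therefore
\begin{equation}\label{eq:marginal}
v^T(\nabla^2_\nu f)v=-\E_p\big[\ip{\psi,Av}\ip{s_p,Av}\big],
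\end{equation}
and likewise for $f_\gamma$ and $\psi_\gamma$. Applying \eqref{eq:ibp} to the part $\psi\sm$, and the Cauchy--Schwarz inequality to the part $\psi\ns$, proves \eqref{eq:size}.

Since $\int\norm{\nabla p}\le\sqrt{I_A}$, the laws of $z$ and $z+\omega Z$ differ in total variation by at most $C\omega\sqrt{I_A}$. By \eqref{eq:gaussian} with $\omega=\gamma^{2\theta}$,
\[
\E_p\,q_\gamma\le Cw^2\big(\omega\sqrt{I_A}+\gamma\omega^{-k}\big)\le Cw^2\gamma^{2\theta}(1+I_A)^{1/2}.
\]
This gives \eqref{eq:err1}. Together with \eqref{eq:marginal} and the Cauchy--Schwarz inequality, it gives \eqref{eq:err2}.
\end{proof}

\subsection{A Uniform Bound on Averaged Hessians}

\begin{theorem}\label{thm:uniform}
Let Assumptions~\ref{ass:loss}--\ref{ass:setting} hold. Let $\kappa\in(0,1/2]$, $d\ge1/\kappa$ and $m\ge d/\kappa$. There is an event $\Ev$ of probability at least $1-C/m-Cme^{-d/C}$ on which the following hold. First,
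\begin{equation}\label{eq:sample}
A_iA_i^T\succeq(d/K)\Id\ \text{ for all }i,\qquad\norm{(P_m-P)A^TA}\le C\sqrt\kappa,\qquad P_mw^8\le C .
\end{equation}
Second, let $J\ge1$, and let $\nu$ be any regular density with $\E_\nu\norm x^2\le J$ and $\tr I(\nu)\le Jd^2$. In case (I), suppose also that $\norm{I(\nu)}\le Jd$. Then
\begin{equation}\label{eq:uniform}
\norm{\nabla_\nu(\phi_S-\phi)}+\sup_{v\in V,\ \norm v\le1}|v^T\nabla^2_\nu(\phi_S-\phi)\,v|\le CJ\kappa^{1/(54(k+1))}.
\end{equation}
\end{theorem}

The density $\nu$ may depend on the sample in any way. In case (I), the same event serves for all choices of the adversary. The proof is in Appendix~\ref{app:uniform}.

\subsection{Implication: No Local Equilibrium Near a Population Saddle}

\begin{theorem}\label{thm:landscape}
Let Assumptions~\ref{ass:loss}--\ref{ass:setting} hold. There is $C=C(K)$ such that the following is true for every $\eps\in(0,1)$. Let $\kappa=(\eps/C)^C$, $d\ge1/\kappa$ and $m\ge d/\kappa$. If $\Ev$ and \eqref{eq:confine} hold, then every regular density $\mu$ satisfies
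\[
\mu\big(\St_\eps(\phi;V)\cap\B(0;C)\big)\ge1-\D_\beta(\mu;\phi_S)-2e^{-d/2}.
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:transfer}, with a larger $K$, to $g_1=\phi_S$ and $g_2=\phi$. The growth conditions follow from $\norm{\psi(z;b)}\le K\norm z+w$, \eqref{eq:sample} and the Cauchy--Schwarz inequality.

Let $\nu$ satisfy \eqref{eq:balanced}. Then $\E_\nu\norm x^2\le C$ and $\tr I(\nu)\le Cd^2/\tau^2$. In case (I), put $\Lambda=\norm{I(\nu)}/d$. Averaging \eqref{eq:size} over the sample and using \eqref{eq:IA} and \eqref{eq:sample} gives $\norm{\nabla^2_\nu\phi_S}\le C(1+\sqrt\Lambda)$. The third condition in \eqref{eq:balanced} now yields
\[
\Lambda\le\frac C\tau\big(1+\sqrt\Lambda\big),\qquad\text{and hence}\qquad\Lambda\le C/\tau^2 .
\]
In both cases, Theorem~\ref{thm:uniform} applies with $J=C/\tau^2$. For our choice of $\kappa$, the right side of \eqref{eq:uniform} is at most $\eps/8$. This verifies \eqref{eq:close}.
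\end{proof}

\section{The Perturbed Stochastic Subgradient Method}\label{sec:algorithm}

The iteration \eqref{eq:alg} may take exponential time to mix. It reaches local equilibrium in polynomial time, although its drift is discontinuous. We require the step size $h$ and the number of steps $N$ to satisfy
\begin{equation}\label{eq:schedule}
L^{C}\le Nh\le h^{-1/C},\qquad L=m(1+\norm{x_0})/\delta .
\end{equation}
Both $1/h$ and $N$ can be taken polynomial in $L$.

\begin{proposition}\label{prop:algorithm}
Let Assumption~\ref{ass:loss} hold, and fix a sample satisfying \eqref{eq:confine} and \eqref{eq:sample}. Suppose that $\tau\ge1/d$. There is $C=C(K)$ such that the following is true for all $x_0\in\R^d$, $\delta\in(0,1)$, and $h,N$ satisfying \eqref{eq:schedule}. If $n$ is uniform on $\{0,\dots,N-1\}$, then the law of $x_n$ is within total variation distance $\delta/2$ of a regular density $\mu$ with $\D_\beta(\mu;\phi_S)\le\delta/2$.
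\end{proposition}

The proof is in Appendix~\ref{app:algorithm}. We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:loss}--\ref{ass:setting} hold. There is $C=C(K)$ such that the following is true. Let $\eps\in(0,1)$, $\tau=10^{-4}\eps^3$ and $\kappa=(\eps/C)^C$, and suppose that
\[
d\ge1/\kappa,\qquad m\ge d/\kappa .
\]
With probability at least $1-C/m-Cme^{-d/C}$, the sample has the following property. If \eqref{eq:confine} holds, then for every $x_0\in\R^d$, every $\delta\in(0,1)$, and all $h,N$ satisfying \eqref{eq:schedule}, the iterates \eqref{eq:alg} obey
\[
\frac1N\sum_{n=0}^{N-1}\P\big(x_n\in\St_\eps(\phi;V)\cap\B(0;C)\big)\ge1-\delta-2e^{-d/2}.
\]
Here $\P$ refers to the randomness of the algorithm only.
\end{theorem}

\begin{proof}
Work on the event $\Ev$. The condition $d\ge1/\kappa$ implies $\tau\ge1/d$. Apply Theorem~\ref{thm:landscape} to the density $\mu$ given by Proposition~\ref{prop:algorithm}.
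\end{proof}

\begin{remark}
Suppose the population landscape is benign, in the sense that $\St_\eps(\phi;V)$ lies near the minimizers of $\phi$ for some $\eps$ independent of $d$. Then Theorem~\ref{thm:main} says that \eqref{eq:alg} finds these minimizers approximately from $O(d)$ samples, whatever local minimizers $\phi_S$ has. The ratio $m/d$ does not depend on $\delta$. The order $d$ cannot be lowered: in phase retrieval, the data do not depend on the component of the signal orthogonal to the measurement vectors.
\end{remark}

\section{Applications}\label{sec:applications}

In this section $a$ is standard Gaussian in $\R^d$, and $\bar x$ is a fixed unit vector. We write $x=\alpha\bar x+x_\perp$ with $x_\perp\perp\bar x$, and $r=\norm{x_\perp}$. Given constants $C$ and $\tau$, we say that the method \emph{recovers $\bar x$ to accuracy $\eta$} if the following holds with probability at least $1-C/m-Cme^{-d/C}$ over the sample. For all $x_0$, all $\delta\in(0,1)$, and all $h,N$ satisfying \eqref{eq:schedule},
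\[
\frac1N\sum_{n=0}^{N-1}\P\big(\dist(x_n,\{\pm\bar x\})<\eta\big)\ge1-\delta-2e^{-d/2}.
\]

\subsection{Illustration I: Robust Phase Retrieval}

Consider the objective of~\cite{DR,DDP,Ruan},
\[
\phi_S(x)=\frac1m\sum_{i=1}^m\big|\ip{a_i,x}^2-b_i\big| .
\]
With probability $1-p$ the label is $b=\ip{a,\bar x}^2$. Otherwise it is an outlier $b'$. Both $b'$ and the choice between the two cases are independent of $a$ and of each other, and $\E|b'|^8<\infty$.

\begin{corollary}\label{cor:intensity}
Let $p<1/2$ and $\eta>0$. There are $C,\tau>0$, depending only on $\eta$, $p$ and the law of $b'$, such that \eqref{eq:alg} recovers $\bar x$ to accuracy $\eta$ whenever $d\ge C$ and $m\ge Cd$.
\end{corollary}

\begin{proof}
We use Example~\ref{ex:intensity} with $V=\R\bar x$ and $R=0$. For small $\kappa$, \eqref{eq:sample} gives
\[
\ip{G(x),x}\ge2P_m\ip{a,x}^2-4P_m|b|\ge\norm x^2-C ,
\]
so \eqref{eq:confine} holds after enlarging $K$. By Theorem~\ref{thm:main}, it remains to find an $\eps$, independent of $d$, such that every point of $\St_\eps(\phi;V)\cap\B(0;C)$ is within $\eta$ of $\pm\bar x$.

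Put $T=\norm x^2-1$ and $D=(T^2+4r^2)^{1/2}$. Then $D$ vanishes only at $\pm\bar x$. The matrix $xx^T-\bar x\bar x^T$ has eigenvalues $(T\pm D)/2$, and its other eigenvalues are zero. Polar coordinates give, as in~\cite{DDP},
\[
\E\big|\ip{a,x}^2-\ip{a,\bar x}^2\big|=\frac1{2\pi}\int_0^{2\pi}|T+D\cos u|\,du=\frac2\pi\Big(2r+T\arctan\frac T{2r}\Big).
\]
The outliers contribute $pH(\norm x^2)$, where $H(t)=\E|tZ^2-b'|$ and $Z$ is scalar. With $\Gamma(c)=\E[Z^2\one\{Z^2<c\}]$ we have
\[
H'(t)=1-2\E\,\Gamma(b'/t)\in[-1,1],\qquad tH''(t)=2\E\big[(b'/t)\,\Gamma'(b'/t)\big].
\]
The function $c\,\Gamma'(c)=c_+^{3/2}e^{-c/2}/\sqrt{2\pi}$ is bounded and continuous, and it vanishes at $0$ and at infinity. Hence $H'$ extends continuously to $t=0$, and $tH''(t)$ is continuous and tends to $0$ as $t\to0$. Differentiating,
\[
\nabla\phi=2Qx+\frac{16(1-p)r}{\pi D^2}\,x_\perp,\qquad
\partial_\alpha^2\phi=2Q+4\alpha^2\Big(\frac{32(1-p)r^3}{\pi D^4}+pH''(\norm x^2)\Big),
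\]
where
\[
Q=\frac{2(1-p)}\pi\Big(\arctan\frac T{2r}+\frac{2rT}{D^2}\Big)+pH'(\norm x^2).
\]
These expressions extend continuously to all $x\ne\pm\bar x$. When $r=0$, the number $Q$ has the sign of $T$ and $|Q|\ge1-2p$.

Suppose that $\nabla\phi(x)=0$ and $x\neq\pm\bar x$. If $r>0$, the component along $x_\perp$ forces $Q<0$, and then the component along $\bar x$ forces $\alpha=0$. If $r=0$, then $Q\ne0$, so $x=0$ and $Q<0$. In both cases $\partial_\alpha^2\phi(x)=2Q<0$.

Let $\Omega=\{x:\norm x\le C+1,\ \dist(x,\{\pm\bar x\})\ge\eta/2\}$. The functions $\norm{\nabla\phi}$ and $\partial_\alpha^2\phi$ depend only on $(\alpha,r)$, through formulas that do not involve $d$. By compactness, $\max\{\norm{\nabla\phi},-\partial^2_\alpha\phi\}\ge\lambda$ on $\Omega$ for some $\lambda>0$ independent of $d$. The moduli of continuity of $\nabla\phi$ and $\partial_\alpha^2\phi$ on $\Omega$ are also independent of $d$.

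Now let $\norm x\le C$ and $\dist(x,\{\pm\bar x\})\ge\eta$, and let $\nu$ be supported in $\B(x;\eps)$. For $\eps<\lambda/2$ small enough, $\nabla_\nu\phi$ and $\bar x^T(\nabla^2_\nu\phi)\bar x$ are within $\lambda/2$ of $\nabla\phi(x)$ and $\partial_\alpha^2\phi(x)$, respectively. Hence $x\notin\St_\eps(\phi;V)$.
\end{proof}

When $p=0$ and $m\ge Cd$, the Polyak subgradient method converges linearly to $\pm\bar x$, with high probability, from every point within a small constant distance of $\pm\bar x$~\cite{DDP}. Starting it at a random iterate of \eqref{eq:alg} therefore gives exact recovery.

\subsection{Illustration II: Adversarial Outliers}

Now let $b_i=|\ip{a_i,\bar x}|$, except for labels replaced by an adversary who knows $\bar x$, the $a_i$, and the starting point. Consider
\[
\phi_S(x)=\frac1m\sum_{i=1}^m\big||\ip{a_i,x}|-b_i\big|+(\norm x-2)_+^2 .
\]

\begin{corollary}\label{cor:amplitude}
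For every $\eta>0$ there are $C,\tau>0$ such that \eqref{eq:alg} recovers $\bar x$ to accuracy $\eta$ whenever $d\ge C$, $m\ge Cd$, and at most $m/C$ labels are replaced.
\end{corollary}

\begin{proof}
We use Example~\ref{ex:amplitude}. By \eqref{eq:sample}, the loss contributes a bounded term to $G$, so \eqref{eq:confine} holds after enlarging $K$. The identity $\big||u|-|v|\big|=|u+v|+|u-v|-|u|-|v|$ gives
\[
\phi(x)=\sqrt{2/\pi}\,\big(\norm{x+\bar x}+\norm{x-\bar x}-\norm x-1\big)+(\norm x-2)_+^2 .
\]
For $\norm x\ge2$, the angles between $x$ and $x\pm\bar x$ are at most $\pi/6$, so the radial derivative of $\phi$ is positive. For $\norm x<2$ and $x\notin\{0,\pm\bar x\}$,
\[
\sqrt{\pi/2}\;\nabla\phi=c(x)\,x+\Big(\frac1{\norm{x+\bar x}}-\frac1{\norm{x-\bar x}}\Big)\bar x,\qquad c(x)=\frac1{\norm{x+\bar x}}+\frac1{\norm{x-\bar x}}-\frac1{\norm x}.
\]
When $r=0$ this is a unit vector. When $r>0$ it vanishes only if $\alpha=0$ and $r=1/\sqrt3$, and there $\sqrt{\pi/2}\,\partial_\alpha^2\phi=-3\sqrt3/4$. The compactness argument of Corollary~\ref{cor:intensity} therefore excludes from $\St_\eps(\phi;\R^d)$ every point with $1/20\le\norm x\le C$ and $\dist(x,\{\pm\bar x\})\ge\eta$, for a small $\eps$ independent of $d$.

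On $\B(0;1/10)$, the distributional Laplacian is $\Delta\phi=\sqrt{2/\pi}\,(d-1)c(x)\le-d$. For any $\nu$ supported there, $\nabla^2_\nu\phi$ thus has an eigenvalue at most $-1$. This excludes $\norm x<1/20$ when $\eps\le1/20$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}

Nonsmooth empirical risks do not inherit the local minimizers and saddles of the population risk point by point. We have shown that they inherit its curvature on average, at the scale seen by noisy local search, once the sample size is linear in the dimension. The results have limits, which suggest three questions.
\begin{itemize}
\item The proof uses the injected Gaussian noise, which makes the limiting dynamics reversible. We prove nothing about the stochastic subgradient method without it. Does sampling noise alone suffice?
\item The exponents in the iteration count and in the dependence on $\eps$ are large and have not been optimized. Can the number of steps be made nearly linear in $d$?
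\item Our assumptions exclude two examples of~\cite{Ruan}, blind deconvolution and matrix sensing with Gaussian matrices. Also, Definition~\ref{def:stationary} tests curvature only along fixed directions, so it need not detect a saddle on a curved active manifold. Can these cases be covered?
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

Set $\gamma=\kappa^{1/27}$ and $M=K\gamma^{-2}$. We replace $f$ by $f_\gamma$ using Lemma~\ref{lem:one}, and treat $f_\gamma$ by a net argument.

\subsection{The Event}

A union bound gives the first part of \eqref{eq:sample}. Bernstein's inequality for the subexponential variables $\norm{Av}^2$, over a $1/4$-net of the unit sphere, gives the second part with failure probability $e^{-d}$. In particular $P_m\norm{Av}^2\le C\norm v^2$ for all $v$. Chebyshev's inequality gives the third part with failure probability $C/m$. In case (II) it also gives $P_m\norm{A|_V}^{16}\le C$, where $A|_V$ is the restriction of $A$ to $V$.

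Let $F(z,u,b)$ be a fixed function that is bounded by $\Lambda$ and is $\Lambda$-Lipschitz in $(z,u)$. With a further failure probability $e^{-d}$,
\begin{equation}\label{eq:net}
\sup_{\norm x\le1/\kappa,\ \norm v\le1}\big|(P_m-P)F(Ax,Av,b)\big|\le C\Lambda\kappa^{1/3}.
\end{equation}
Indeed, take a $\kappa$-net in each variable. There are at most $(3/\kappa)^{3d}$ pairs, and on them Hoeffding's inequality bounds the deviation by $C\Lambda\sqrt{\kappa\log(1/\kappa)}$. Passing from the net to all $(x,v)$ costs $C\Lambda\kappa$, and so does altering $\kappa m$ labels. We use \eqref{eq:net} for two functions. They are
\[
F_1=\min\{\norm u^2,M^2\},\qquad F_2=\one\{w\le M\}\min\{1,M^2/\norm u^2\}\;u^T\nabla\psi_\gamma(z;b)\,u ,
\]
with $\Lambda=2M^2$ and, by \eqref{eq:mollified}, $\Lambda=CM^3/\gamma^2$. The bound for $F_1$, together with \eqref{eq:sample}, gives
\begin{equation}\label{eq:tail}
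t_M:=\sup_{\norm v\le1}P_m\big(\norm{Av}^2-M^2\big)_+\le C\big(M^{-1}+M^2\kappa^{1/3}\big)\le C\gamma^2 .
\end{equation}

Finally, let $\tilde\psi=\psi\sm_\gamma+\one\{w\le M\}\psi\ns_\gamma$. For a unit vector $v$, the variable $\ip{\tilde\psi(Ax;b),Av}$ has subexponential norm at most $C(M+\norm x)$. The maps $x\mapsto P_mA^T\tilde\psi(Ax;b)$ and $x\mapsto PA^T\tilde\psi(Ax;b)$ are $(CM/\gamma)$-Lipschitz. Apply Bernstein's inequality over a $\kappa$-net in $x$ and a $1/2$-net in $v$. With failure probability $e^{-d}$, the unaltered sample satisfies
\begin{equation}\label{eq:gradnet}
\norm{(P_m-P)A^T\tilde\psi(Ax;b)}\le C(M+\norm x)\kappa^{1/3}+CM\kappa/\gamma\le C\gamma(1+\norm x)
\end{equation}
for all $\norm x\le1/\kappa$. Let $\Ev$ be the intersection of these events.

\subsection{The Mollified Loss}

Let $\norm x\le1/\kappa$, and let $v\in\R^d$ be a unit vector. Replacing $\tilde\psi$ by $\psi_\gamma$ in \eqref{eq:gradnet} changes the component along $v$ by at most $(P_m+P)[w^2\norm{Av}]/M\le C/M$. In case (I), let $O$ be the set of altered indices. The alteration changes this component by at most
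\[
\frac Cm\sum_{i\in O}(1+\norm{A_ix})\norm{A_iv}\le C(1+\norm x)\big(M^2\kappa+t_M\big)^{1/2}.
\]
Hence
\begin{equation}\label{eq:smooth1}
\norm{(P_m-P)\nabla f_\gamma(x;\xi)}\le C\gamma(1+\norm x).
\end{equation}

Now let $v\in V$. By \eqref{eq:mollified}, $v^T\nabla^2f_\gamma(x;\xi)v$ differs from $F_2(Ax,Av,b)$ by at most
\[
\frac{Cw}\gamma\Big(\one\{w>M\}\norm{Av}^2+\big(\norm{Av}^2-M^2\big)_+\Big)\le\frac C{\gamma M}\big(w^2\norm{Av}^2+w\norm{Av}^3\big).
\]
The right side has mean at most $C\gamma$ under $P$, and also under $P_m$ in case (II). In case (I) we have $w\le K\le M$, so the left side has $P_m$-mean at most $Ct_M/\gamma\le C\gamma$. Since $M^3\gamma^{-2}\kappa^{1/3}\le C\gamma$, the bound \eqref{eq:net} for $F_2$ gives
\begin{equation}\label{eq:smooth2}
|(P_m-P)\,v^T\nabla^2f_\gamma(x;\xi)v|\le C\gamma .
\end{equation}

For $\norm x>1/\kappa$, the left sides of \eqref{eq:smooth1} and \eqref{eq:smooth2} are at most $C\norm x\le C\kappa\norm x^2$ and $C/\gamma\le C\kappa\norm x^2$, respectively. Integrating against $\nu$, we obtain
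\begin{equation}\label{eq:smooth}
\norm{(P_m-P)\nabla_\nu f_\gamma}+|(P_m-P)\,v^T(\nabla^2_\nu f_\gamma)v|\le CJ\gamma .
\end{equation}

\subsection{Removing the Mollification}

By Fubini's theorem, $P$ commutes with $\nabla_\nu$ and $\nabla_\nu^2$. Let $P'$ denote integration under $P$ over the set where $AA^T\succeq(d/K)\Id$. The first bound in \eqref{eq:IA} gives
\[
P_mI_A+P'I_A\le Cd^{-2}\tr I(\nu)\le CJ .
\]
Let $\Pi$ be either $P_m$ or $P'$. By H\"older's inequality,
\begin{align*}
\Pi\big[w\norm{Av}(1+I_A)^{1/4}\big]&\le(\Pi w^4)^{1/4}\,(\Pi\norm{Av}^2)^{1/2}\,(CJ)^{1/4},\\
\Pi\big[w\norm{Av}^2(1+I_A)^{3/4}\big]&\le(\Pi w^8)^{1/8}\,(\Pi\norm{Av}^{16})^{1/8}\,(CJ)^{3/4}.
\end{align*}
The first quantity is at most $CJ$ for every unit $v\in\R^d$. For unit $v\in V$, the second is at most $CJ$ when $\Pi=P'$, and when $\Pi=P_m$ in case (II). In case (I), the second bound in \eqref{eq:IA} gives $I_{A_i}\le CJ$ for every $i$. Since $w\le K$, we again have $P_m[w\norm{Av}^2(1+I_A)^{3/4}]\le CJ$. Thus the errors \eqref{eq:err1} and \eqref{eq:err2} average to at most $CJ\gamma^\theta$ under both $P_m$ and $P'$.

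On the set omitted from $P'$, we use $\norm{\psi-\psi_\gamma}\le Cw$. It bounds both errors by
\[
Cw\norm{Av}\big(1+\sqrt{\tr I(\nu)}\big)\le CJd\,w\norm{Av}.
\]
That set has probability at most $Ke^{-d/K}$. By the Cauchy--Schwarz inequality, it contributes at most $CJde^{-d/(2K)}\le CJ\kappa$.

Adding these errors to \eqref{eq:smooth} bounds the left side of \eqref{eq:uniform} by $CJ\gamma^\theta=CJ\kappa^{1/(54(k+1))}$. \qed

\section{Proof of Proposition~\ref{prop:algorithm}}\label{app:algorithm}

In this appendix, $a\lesssim b$ means $a\le L^{C'}b$ with $C'$ depending only on $K$. Note that $d\le m\le L$ and $\beta\le L^2$. Put
\[
T=Nh,\qquad\gamma=h^{1/4},\qquad\vartheta=h^{1/(4k)},\qquad U=P_mf_\gamma+R .
\]
We write $\underline t$ for the largest multiple of $h$ not exceeding $t$. By \eqref{eq:schedule}, we may assume that $h$ is smaller than any given power of $1/L$. We compare the algorithm with the Langevin diffusion of $U$, which serves only as a device of the proof.

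By \eqref{eq:sample}, $\norm{\frac1m\sum_iA_i^Tu_i}^2\le\frac Cm\sum_i\norm{u_i}^2$ for all $u_i\in\R^k$. Therefore
\begin{equation}\label{eq:UG}
\norm{\nabla U(x)-G(x)}^2\le C\,P_m\,q_\gamma(Ax)\le C,\qquad\norm{G(x)}\le C(1+\norm x).
\end{equation}
We also have $\norm{G_i(x)}\lesssim1+\norm x$, and the Lipschitz constant of $\nabla U$ is $\lesssim1/\gamma$. By \eqref{eq:confine} and \eqref{eq:UG}, $\ip{\nabla U(x),x}\ge\norm x^2/(2K)-C$. Integrating along rays,
\begin{equation}\label{eq:quadratic}
\norm x^2/C-C\le U(x)-U(0)\le C(1+\norm x^2).
\end{equation}

We use Girsanov's theorem in the following form. Suppose two processes have the same initial law, the noise $\sqrt{2/\beta}\,dW$, and nonanticipating drifts $F$ and $F'$ of at most linear growth. Then the relative entropy of the first path law with respect to the second is at most $\frac\beta4\int\E\norm{F-F'}^2dt$, where both drifts are evaluated along the first process.

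\subsection{The Diffusion}

Let $dX_t=-\nabla U(X_t)\,dt+\sqrt{2/\beta}\,dW_t$ with $X_0=x_0$. Let $\mu_t$ be the law of $X_t$, and let $\pi\propto e^{-\beta U}$. It\^o's formula gives $\sup_t\E\norm{X_t}^2\le\norm{x_0}^2+C\lesssim1$.

By Girsanov's theorem, $\mu_1$ has relative entropy $\lesssim1$ with respect to the law of $x_0+\sqrt{2/\beta}\,Z$. The density of that law is at most $\beta^{d/2}$, and $-\log\pi(x)\lesssim1+\norm x^2$ by \eqref{eq:quadratic}. Hence $\KL(\mu_1\,\|\,\pi)\lesssim1$.

Since $\nabla U$ is Lipschitz, the entropy dissipation inequality applies (see~\cite[Chapter 11]{AGS}):
\[
\int_1^\infty\D_\beta(\mu_t;U)\,dt\le\beta\,\KL(\mu_1\,\|\,\pi).
\]
Let $\mu=(T-1)^{-1}\int_1^T\mu_t\,dt$. The functional $\D_\beta(\mu;U)=\int\norm{\nabla\mu+\beta\mu\nabla U}^2/\mu$ is convex in $\mu$. Thus $\mu$ is regular and
\begin{equation}\label{eq:dissipation}
\D_\beta(\mu;U)\lesssim1/T .
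\end{equation}

\subsection{Time Spent Near the Kinks}

For $0<u\le t$, Girsanov's theorem and Pinsker's inequality give
\begin{equation}\label{eq:short}
\big\|\mu_t-\mathrm{Law}\big(X_{t-u}+\sqrt{2u/\beta}\,Z\big)\big\|_{\mathrm{TV}}\lesssim\sqrt u .
\end{equation}
Take $u=\vartheta$. The Gaussian vector $\sqrt{2\vartheta/\beta}\,A_iZ$ has covariance at least $\omega^2\Id$, where $\omega^2=2\vartheta\tau/K\le1$. So \eqref{eq:gaussian}, \eqref{eq:UG} and \eqref{eq:short} yield, for all $t\ge\vartheta$,
\begin{equation}\label{eq:kinks}
\E\norm{\nabla U(X_t)-G(X_t)}^2\lesssim\sqrt\vartheta+\gamma\,\omega^{-k}\lesssim h^{1/(8k)}.
\end{equation}
Since $G=\nabla\phi_S$ almost everywhere, \eqref{eq:dissipation} and \eqref{eq:kinks} give
\begin{equation}\label{eq:fisher}
\D_\beta(\mu;\phi_S)\lesssim1/T+h^{1/(8k)}.
\end{equation}

For $t\ge1$, use \eqref{eq:short} to compare both $\mu_t$ and $\mu_{\underline t}$ with Gaussian perturbations of $X_{\underline t-\vartheta}$. The two Gaussian laws differ in total variation by at most $\sqrt d\,h/\vartheta$. Hence $\norm{\mu_t-\mu_{\underline t}}_{\mathrm{TV}}\lesssim h^{1/(8k)}$, and therefore
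\begin{equation}\label{eq:grid}
\Big\|\mu-\frac1N\sum_{n=0}^{N-1}\mu_{nh}\Big\|_{\mathrm{TV}}\lesssim1/T+h^{1/(8k)}.
\end{equation}

\subsection{From the Diffusion to the Algorithm}

Let $\hat x_n$ follow \eqref{eq:alg} with $G$ in place of $G_{i_n}$. This chain consists of the values, at the times $nh$, of a process whose drift at time $t$ is $-G$ evaluated at its position at time $\underline t$. We have
\[
\E\norm{\nabla U(X_t)-\nabla U(X_{\underline t})}^2\lesssim h/\gamma^2=\sqrt h .
\]
Apply Girsanov's theorem, using \eqref{eq:kinks} when $\underline t\ge\vartheta$ and \eqref{eq:UG} before that time. This gives
\begin{equation}\label{eq:euler}
\KL\big((X_{nh})_{n\le N}\,\big\|\,(\hat x_n)_{n\le N}\big)\lesssim Th^{1/(8k)}.
\end{equation}

It remains to compare $\hat x_n$ with $x_n$. Let $M=h^{-1/8}$. From a point $x$ with $\norm x\le M$, one step of $\hat x_n$ is Gaussian. One step of $x_n$ is a mixture of translates of that Gaussian by $-h\zeta$, where $\zeta=G_i(x)-G(x)$ with $i$ uniform. The vector $\zeta$ is centered, and $\norm\zeta\lesssim M$. Let $\zeta'$ be an independent copy. Using $\KL\le\log(1+\chi^2)$ and then Hoeffding's lemma, the relative entropy of the mixture with respect to the Gaussian is at most
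\[
\log\E\exp\big(\tfrac12\beta h\ip{\zeta,\zeta'}\big)\lesssim h^2M^4 .
\]
Stop both chains when their norm first exceeds $M$. By the chain rule, the relative entropy between the stopped chains is $\lesssim Nh^2M^4=T\sqrt h$.

By \eqref{eq:confine} and \eqref{eq:UG}, $\E[\norm{\hat x_{n+1}}^2\mid\hat x_n]\le\norm{\hat x_n}^2+Ch$. Thus $\norm{\hat x_n}^2+Ch(N-n)$ is a nonnegative supermartingale. By the maximal inequality, $\hat x_n$ is stopped by time $N$ with probability $\lesssim T/M^2=Th^{1/4}$. The laws of $(x_n)_{n\le N}$ and $(\hat x_n)_{n\le N}$ therefore differ in total variation by $\lesssim Th^{1/4}$.

Combine this with \eqref{eq:grid}, \eqref{eq:euler} and Pinsker's inequality. For $n$ uniform on $\{0,\dots,N-1\}$,
\[
\norm{\mathrm{Law}(x_n)-\mu}_{\mathrm{TV}}\lesssim1/T+Th^{1/(16k)}.
\]
If the constant in \eqref{eq:schedule} is at least $32k$, then $Th^{1/(16k)}\le1/T$. Both this distance and \eqref{eq:fisher} are then $\lesssim1/T$. Since $\delta\ge1/L$, both are at most $\delta/2$ once that constant is large enough. \qed

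\end{document}
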